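\documentclass[a4paper,11pt]{article}

\usepackage[UKenglish]{babel}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\sumK}{\sum_{K\in\mathcal{T}_h}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Sk}{\mathbb{S}_k}
\newcommand{\RT}{\mathbb{RT}}
\newcommand{\Hdiv}{H_0(\mathrm{div};\Omega)}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}

\title{Optimal and sharp error estimates for exactly divergence-free
hybridized discontinuous Galerkin methods on meshes with hexahedral and
curved cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
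\maketitle

\begin{abstract}
\noindent
We study exactly divergence-free hybridized discontinuous Galerkin methods
for the Stokes problem on non-affine cells. Dean, Rhebergen and Wells proved
an optimal, pressure-robust error estimate for Piola-mapped elements of
degree $k$ on straight-sided quadrilaterals and left other non-affine cells
open. We find the exact worst-case order of their Raviart--Thomas and simplex
elements for geometric maps of every degree. On trilinear hexahedra the order
is $k-1$, and the method with $k=1$ can fail to converge. We then construct
an element that has the optimal order, for every $k\ge1$, on all
shape-regular meshes of curved triangles, quadrilaterals, tetrahedra or
hexahedra. The geometric maps need only two bounded derivatives, and they
need not be polynomial or tend to affine maps. On trilinear hexahedra the new
element has fewer globally coupled unknowns than the original one. Lower
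bounds show that its space of normal fluxes is minimal up to one function per
facet, and that a bound on the aspect ratio of the cells cannot be dropped.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Adding a gradient to the body force of an incompressible flow changes the
pressure and leaves the velocity as it was. Discretisations that share this
invariance are called \emph{pressure robust}. Their velocity error can be
bounded without reference to the pressure, which matters when the viscosity
is small \cite{Linke2014,John2017}. A direct way to obtain the invariance is
to make the discrete velocities exactly divergence-free. This is done by
$H(\mathrm{div})$-conforming discontinuous Galerkin methods
\cite{Cockburn2007} and by their hybridized (HDG) counterparts
\cite{Lehrenfeld2016,Rhebergen2018}, in which the cell unknowns can be
eliminated by static condensation.

On a non-affine cell, the Piola transform preserves the divergence constraint
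but does not preserve polynomials. The resulting loss of accuracy of
$H(\mathrm{div})$ elements was analysed on quadrilaterals in
\cite{Arnold2005} and on hexahedra in \cite{Falk2011}, and hexahedral spaces
that restore it are given in \cite{Bergot2013,Arbogast2019}. For the Stokes
problem, optimal divergence-free methods are available on curved simplices
\cite{Neilan2021,Durst2024,Li2025}. These works bend a straight mesh to fit a
smooth boundary, so the geometric maps approach affine maps under refinement.
For scalar diffusion, Botti and Di Pietro \cite{Botti2018} describe how the
order of a hybrid method depends on the degree of the facet maps, and Yemm
\cite{Yemm2024} removes this dependence with facet spaces built from physical
polynomials.

The work closest to ours is that of Dean, Rhebergen and Wells \cite{DRW}.
They define exactly divergence-free HDG elements on all of the usual cell
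types. Under eight assumptions, their Theorem~1 gives order $k$ for the
velocity in the energy norm and for the pressure, and order $k+1$ for the
velocity in $L^2$. Beyond affine meshes, they verify the assumptions for the
Raviart--Thomas element on shape-regular, straight-sided quadrilaterals. They
leave open the other non-affine cells, and cells of high aspect ratio.

This work establishes the conclusions of that theorem on all shape-regular
non-affine cells, for a modified element, and shows that a modification is
necessary. The results are as follows.
\begin{enumerate}
\item We construct an exactly divergence-free HDG element with the optimal
  orders $k$, $k$ and $k+1$ on every shape-regular mesh whose maps are in
  $W^{2,\infty}$ (Theorem~\ref{th:main}(a)). Piecewise smooth curved
  boundaries can therefore be meshed exactly. The energy and pressure
  estimates cover $u\in H^{1+s}$ for all $0\le s\le k$. On trilinear
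  hexahedra the globally coupled unknowns number $3(k+1)^2$ per facet and one
  per cell, against $4(k+1)^2$ per facet in \cite{DRW}.
\item For maps of degree $m$ in dimension $d$, the Raviart--Thomas and
  simplex elements of \cite{DRW} have worst-case energy order exactly
  \begin{equation}\label{eq:r}
    r=\Big\lfloor\frac{k+\kappa}{m}\Big\rfloor-d+1,\qquad
    \kappa=\begin{cases}1&\text{for quadrilaterals and hexahedra},\\
    d-1&\text{for simplices},\end{cases}
  \end{equation}
  if $r\ge1$, and they can fail to converge if $r\le0$
  (Theorems~\ref{th:main}(b) and~\ref{th:sharp}).
\item We determine, to within one, how many normal flux functions a facet
  must carry for optimal convergence on self-similar meshes
  (Theorem~\ref{th:flux}). On the warped facets of trilinear hexahedra in our
  example the number is exactly $(k+2)^2-1$. No change of the cell spaces
  alone can therefore repair the method of \cite{DRW}.
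\item On stretched rectangles, every exactly divergence-free method with
  facet velocities of degree $k$ loses up to one order
  (Theorem~\ref{th:stretched}).
\end{enumerate}

The new element combines ideas from elsewhere. Supplementing physical
polynomials with Piola-mapped functions follows \cite{Arbogast2019}. Facet
spaces built from physical polynomials follow \cite{Yemm2024}, and additional
fluxes on warped facets appear at lowest order in \cite{Brezzi2006}. Keeping
the normal velocity and one pressure per cell as global unknowns follows
\cite{Lehrenfeld2016}. Our treatment of low regularity adapts the projected
bilinear form and the divergence-preserving enrichment operator used on
affine simplices in \cite{BaierReinio2022,Kreuzer2021}.

Section~\ref{sec:method} sets out the discrete problem and
Section~\ref{sec:elements} the two families of elements. In
Section~\ref{sec:estimate} the error estimate is derived from three
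assumptions, which are proved in Section~\ref{sec:assumptions}.
Section~\ref{sec:examples} contains the lower bounds, and
Section~\ref{sec:conclusions} concludes.

\section{Stokes flow and the hybridized method}
\label{sec:method}

Let $\Omega\subset\mathbb{R}^d$, $d\in\{2,3\}$, be a bounded Lipschitz
domain, let $\nu>0$ and let $f\in[L^2(\Omega)]^d$. The velocity
$u\in[H_0^1(\Omega)]^d$ and the pressure $p\in L_0^2(\Omega)$ satisfy
\begin{equation}\label{eq:stokes}
  \nu(\nabla u,\nabla v)-(p,\nabla\cdot v)=(f,v)
  \quad\forall v\in[H_0^1(\Omega)]^d,\qquad \nabla\cdot u=0.
\end{equation}
We write $(\cdot,\cdot)_D$ and $\norm{\cdot}_D$ for the inner product and
norm of $L^2(D)$, and $\norm{\cdot}_{s,D}$ and $|\cdot|_{s,D}$ for the norm
and seminorm of $H^s(D)$. We omit $D$ when $D=\Omega$. Let
$X\coloneqq\{w\in\Hdiv;\ \nabla\cdot w=0\}$, and let $\mathsf{P}$ be the
$L^2$-projection onto $X$. On any bounded Lipschitz domain $D$ the divergence
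has a bounded linear right inverse $B_D:L_0^2(D)\to[H_0^1(D)]^d$
\cite[Chapter~I, Corollary~2.4]{Girault1986}.

\subsection{Definitions}

A mesh $\mathcal{T}_h$ is a partition of $\bar\Omega$ into cells
$K=T_K(\hat K)$. Here $\hat K$ is the unit simplex or the unit cube, and
$T_K$ is an injective $W^{2,\infty}$ map whose Jacobian matrix $J_K$ has
positive determinant. Two cells are disjoint or meet in a common vertex, edge
or facet, and their parametrisations of it differ by an affine bijection. Let
$h_K$ be the diameter of $K$, let $h\coloneqq\max_Kh_K$, and let $\Gamma_h$
be the union of the facets. The outward unit normal of a cell is $n$, and
$n_F$ is a fixed unit normal of the facet $F$. The mesh is
\emph{shape-regular}, with constant $\sigma$, if for all $K$
\begin{equation}\label{eq:shape}
  \norm{J_K}_{L^\infty(\hat K)}+\norm{D^2T_K}_{L^\infty(\hat K)}\le\sigma h_K,
  \qquad \norm{J_K^{-1}}_{L^\infty(\hat K)}\le\sigma h_K^{-1}.
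\end{equation}
This is assumed everywhere except in Section~\ref{sec:stretched}. It allows
$D^2T_K$ to be as large as $J_K$, so the cells may remain strongly distorted
as $h\to0$.

Let $\PP_l$ and $\QQ_l$ denote the polynomials of total degree at most $l$
and of degree at most $l$ in each variable. A mesh has \emph{degree $m$} if
its cells are all simplices with $T_K\in[\PP_m]^d$, or all quadrilaterals or
hexahedra with $T_K\in[\QQ_m]^d$. The quadrilateral meshes analysed in
\cite{DRW} have degree one and satisfy \eqref{eq:shape}.

The degree $k\ge1$ is fixed. The letter $c$ denotes positive constants that
may depend on $\Omega$, $k$, $\sigma$, the penalty parameter, the Sobolev
exponent in question and, for spaces defined on meshes of degree $m$, on $m$.
They do not depend on $h$ or $\nu$. We write $a\simeq b$ if $a\le cb$ and
$b\le ca$.

The Piola transform $\psi_Kv\coloneqq\det(J_K)J_K^{-1}(v\circ T_K)$ satisfies
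\begin{equation}\label{eq:piola}
  \hat\nabla\cdot\psi_Kv=\det(J_K)\,(\nabla\cdot v)\circ T_K,\qquad
  \psi_Kv\cdot\hat n=(v\circ T_K)\cdot\mu\quad\text{on }\partial\hat K,
\end{equation}
where $\mu\coloneqq\det(J_K)J_K^{-T}\hat n$, so that
$n\dif s=\mu\dif\hat s$. For a cell $K$ with facet $F=T_K(\hat F)$ we use the
scaled norms
\[
  \norm{v}_{*,K}^2\coloneqq h_K^{-2}\norm{v}_K^2+\norm{\nabla v}_K^2,\qquad
  \norm{z}_{*,F}^2\coloneqq h_K^{d-2}\norm{z\circ T_K}_{1/2,\hat F}^2 .
\]

\begin{lemma}[Scaling]\label{lem:scaling}
Let $K$ be a cell, $F$ one of its facets and $v\in[H^1(K)]^d$.
\begin{enumerate}
\item[(i)] $\norm{v}_{*,K}^2\simeq h_K^{d-2}\norm{v\circ T_K}_{1,\hat K}^2
  \simeq h_K^{-d}\norm{\psi_Kv}_{1,\hat K}^2$.
\item[(ii)] $h_K^{-1/2}\norm{v}_F\le c\norm{v}_{*,F}\le c\norm{v}_{*,K}$, and
  $\norm{v}_{*,K}\le c\norm{\nabla v}_K$ if $v$ has zero mean.
\item[(iii)] $K$ contains a ball of radius $h_K/c$. At most $c$ cells meet at
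  a vertex, and their diameters are comparable.
\item[(iv)] If $w\in H^{l+1}(K)$ with $0\le l\le k$, there is a
  $\pi\in\PP_l(K)$ such that
  $|w-\pi|_{j,K}\le ch_K^{l+1-j}|w|_{l+1,K}$ for $0\le j\le l+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:shape}, $\det J_K\simeq h_K^d$ and $|\mu|\simeq h_K^{d-1}$, and
the matrix $h_K^{1-d}\det(J_K)J_K^{-1}$ and its inverse are bounded in
$W^{1,\infty}(\hat K)$. This gives (i). Part (ii) then follows from the trace
theorem and the Poincar\'e inequality on $\hat K$.

A segment of length $t$ in $K$ pulls back to a curve of length at most
$\sigma t/h_K$. Hence $K$ contains a ball of radius $h_K/c$ about the image
of the centroid of $\hat K$. A cell fills a fixed fraction of every small
ball about one of its vertices, which bounds the number of cells there. Since
$\Omega$ is Lipschitz, these cells are connected through facets containing
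the vertex, and $h_K^{d-1}\simeq|F|$ on both sides of a facet $F$. This
proves (iii). For (iv), choose $\pi$ so that all derivatives of $w-\pi$ of
order at most $l$ have zero mean on $K$, and apply (ii) repeatedly.
\end{proof}

In particular, the two norms $\norm{\cdot}_{*,F}$ on an interior facet are
uniformly equivalent.

Let $\bm V(h)$ be the space of pairs $\bm v=(v,\bar v)$ such that
$v|_K\in[H^1(K)]^d$ for all $K$, $\bar v\in[L^2(\Gamma_h)]^d$, and $\bar v=0$
on $\partial\Omega$. Its norm is
\[
  \tn{\bm v}^2\coloneqq\sumK\big(\norm{\nabla v}_K^2
  +h_K^{-1}\norm{v-\bar v}_{\partial K}^2\big).
\]
For $v\in[H_0^1(\Omega)]^d$ we set $\bm v\coloneqq(v,v|_{\Gamma_h})$. The
cell-wise gradient is written $\nabla_h$.

\subsection{Discrete problem}

Let $\bm V_h\subset\bm V(h)$ be a finite-dimensional space of pairs whose
first component lies in $\Hdiv$, and denote its cell spaces by $V(K)$. Let
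$Q_h\subset L^2(\Omega)$ be finite-dimensional and contain the constants. We
seek $\bm u_h\in\bm V_h$ and $p_h\in Q_h\cap L_0^2(\Omega)$ such that
\begin{equation}\label{eq:discrete}
\begin{aligned}
  a_h(\bm u_h,\bm v_h)-(p_h,\nabla\cdot v_h)&=(f,v_h)
    &&\forall\bm v_h\in\bm V_h,\\
  (q_h,\nabla\cdot u_h)&=0&&\forall q_h\in Q_h.
\end{aligned}
\end{equation}
With a penalty parameter $\alpha>0$, the form $a_h$ is defined on all of
$\bm V(h)$ by
\begin{multline*}
  a_h(\bm w,\bm v)\coloneqq\nu\sumK\Big[(\nabla w,\nabla v)_K
  -((\Pi_K\nabla w)n,v-\bar v)_{\partial K}\\
  -((\Pi_K\nabla v)n,w-\bar w)_{\partial K}
  +\frac{\alpha}{h_K}(w-\bar w,v-\bar v)_{\partial K}\Big].
\end{multline*}
Here $\Pi_K$ is the $L^2(K)$-projection onto one of the spaces
\begin{equation}\label{eq:Sigma}
  \Sigma(K)=[\PP_{k-1}(K)]^{d\times d}
  \qquad\text{or}\qquad
  \Sigma(K)=[\PP_{k-1}(K)]^{d\times d}+\nabla V(K).
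\end{equation}
The first choice is always allowed. The second is allowed if the mesh has
degree $m$ and $\psi_KV(K)$ consists of polynomials of degree bounded in
terms of $k$ and $m$. With the second choice $\Pi_K\nabla v_h=\nabla v_h$, so
on $\bm V_h$ the form $a_h$ is the interior penalty form of \cite{DRW}.

\section{Divergence-free elements on non-affine cells}
\label{sec:elements}

\subsection{The Piola-mapped elements}

Let the mesh have degree $m$. The elements of \cite{DRW} that we consider
have the following reference spaces for the cell velocity, the facet velocity
and the pressure:
\begin{align*}
  &[\PP_k(\hat K)]^d,&&[\PP_k(\hat F)]^d,&&\PP_{k-1}(\hat K)
  &&\text{on the simplex},\\
  &\RT_k(\hat K),&&[\QQ_k(\hat F)]^d,&&\QQ_k(\hat K)
  &&\text{on the square or cube}.
\end{align*}
The $i$th component of a field in $\RT_k(\hat K)$ has degree at most $k+1$ in
$\xi_i$ and at most $k$ in the other reference coordinates. The cell
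velocities are mapped by $\psi_K^{-1}$ and the other two spaces by
composition, giving $V(K)$, $\bar V(F)$ and $Q(K)$. The space $\bm V_h$
consists of all pairs in $\bm V(h)$ with these local spaces and with
$v_h\in\Hdiv$.

In \cite{DRW} the condition $v_h\in\Hdiv$ is imposed by a facet pressure of
degree $k$ (see Lemma~1 and Remark~1 there). Eliminating this multiplier
gives \eqref{eq:discrete} with the second choice in \eqref{eq:Sigma}. The
velocities are the same, and the cell pressures agree up to a constant.

\subsection{An enriched element}

The new element starts from physical polynomials and adds just enough
functions to match the normal component of the facet velocity. These
functions are supplied by the next lemma.

\begin{lemma}[Lifting operator]\label{lem:lift}
For each cell there is a linear operator
$L_K:\prod_{F\subset\partial K}[H^{1/2}(F)]^d\to[H^1(K)]^d$ such that
\begin{equation}\label{eq:lift}
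  L_Kz\cdot n=z\cdot n\ \text{ on }\partial K,\qquad
  \nabla\cdot L_Kz=\frac1{|K|}\int_{\partial K}z\cdot n\dif s,\qquad
  \norm{L_Kz}_{*,K}\le c\sum_{F\subset\partial K}\norm{z}_{*,F}.
\end{equation}
\end{lemma}
\begin{proof}
On each reference facet set $g_F\coloneqq(z\circ T_K)\cdot\mu$. The Lipschitz
norm of $\mu$ on $\hat F$ is at most $ch_K^{d-1}$, so
\[
  \norm{g_F}_{1/2,\hat F}\le ch_K^{d-1}\norm{z\circ T_K}_{1/2,\hat F}
  =ch_K^{d/2}\norm{z}_{*,F}.
\]
Let $G_F\in H^1(\hat K)$ be obtained from $g_F$ by a fixed bounded linear
extension. Let $\phi_F$ be the lowest-order Raviart--Thomas field whose
normal component is one on $\hat F$ and zero on the other facets. Then
$\hat w\coloneqq\sum_FG_F\phi_F$ has normal component $g_F$ on each $\hat F$.

Put $\gamma\coloneqq|K|^{-1}\int_{\partial K}z\cdot n\dif s
=|K|^{-1}\sum_F\int_{\hat F}g_F\dif\hat s$. The function
$\gamma\det J_K-\hat\nabla\cdot\hat w$ has zero mean on $\hat K$, and its
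$L^2$-norm is at most $c\sum_F\norm{g_F}_{1/2,\hat F}$. Define
\[
  L_Kz\coloneqq\psi_K^{-1}\big(\hat w
  +B_{\hat K}(\gamma\det J_K-\hat\nabla\cdot\hat w)\big).
\]
The identities in \eqref{eq:lift} follow from \eqref{eq:piola}, and the bound
follows from Lemma~\ref{lem:scaling}(i).
\end{proof}

Let $\Sk\coloneqq\{\pi\in[\PP_k(\mathbb{R}^d)]^d;\ \nabla\cdot\pi=0\}$. On
boundary facets set $\bar V(F)\coloneqq\{0\}$. On an interior facet let
$\bar V(F)\subset[H^{1/2}(F)]^d$ be any finite-dimensional space that
contains $\Sk|_F$ and a field $z_F$ with
\begin{equation}\label{eq:zF}
  \int_Fz_F\cdot n_F\dif s=|F|,\qquad\norm{z_F}_{*,F}\le ch_K^{d/2-1}.
\end{equation}
With $\mu$ oriented like $n_F$, the field defined by
$z_F\circ T_K=|F|\,|\hat F|^{-1}\mu/|\mu|^2$ always satisfies \eqref{eq:zF}.
On a mesh of degree one, $\mu$ is an affine function on $\hat F$. The value
of this field at the centroid of $\hat F$ is then a constant that satisfies
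\eqref{eq:zF}. We have in mind two choices:
\begin{enumerate}
\item[(F1)] $\bar V(F)=\Sk|_F+\operatorname{span}\{z_F\}$, on any mesh. The
  dimension of this space is bounded independently of the geometry.
\item[(F2)] The facet velocity space of \cite{DRW}, on meshes of degree one.
\end{enumerate}
The \emph{enriched element} is given by
\begin{align*}
  V(K)&\coloneqq[\PP_k(K)]^d+L_K\big([\PP_k(K)]^d|_{\partial K}\big)
     +L_K\Big(\prod_{F\subset\partial K}\bar V(F)\Big),
  \qquad Q(K)\coloneqq\PP_{k-1}(K),\\
  \bm V_h&\coloneqq\big\{\bm v_h\in\bm V(h);\ v_h|_K\in V(K),\
     \bar v_h|_F\in\bar V(F),\ (v_h-\bar v_h)\cdot n=0\text{ on every }
     \partial K\big\}.
\end{align*}
The space $Q_h$ is the product of the $Q(K)$. The facet velocity is
single-valued and vanishes on $\partial\Omega$, so $v_h\in\Hdiv$. By
\eqref{eq:lift}, $\nabla\cdot V(K)=Q(K)$.

\begin{remark}[Polynomial maps]\label{rem:polynomial}
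The lifting is only ever applied to the data that occur in the definition of
$V(K)$. On a mesh of degree $m$ with (F1) or (F2), the functions $g_F$ and
$\det J_K$ are then polynomials of bounded degree. For $N$ large enough in
terms of $k$ and $m$, we may therefore take $\psi_KL_Kz$ to be the field of
least $L^2(\hat K)$-norm in $\RT_N(\hat K)$, or in $[\PP_N(\hat K)]^d$ on the
simplex, with normal components $g_F$ and divergence $\gamma\det J_K$. Such a
field exists, because the canonical interpolant of the field in
Lemma~\ref{lem:lift} is one. The bound in \eqref{eq:lift} holds by
equivalence of norms. The lifting is now a fixed matrix on the reference
cell, and both choices in \eqref{eq:Sigma} are allowed. On trilinear
hexahedra $g_F\in\QQ_{k+1}$ and $\det J_K\in\QQ_2$, so $N=k+1$ suffices.
\end{remark}

\begin{remark}[Globally coupled unknowns]\label{rem:count}
Cells interact only through $\bar v_h$. For given $\bar v_h$, the remaining
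unknowns in $K$ are a velocity with zero normal trace and a pressure. If
$q\in Q(K)$ has zero mean and $y\in[\PP_k(K)]^d$ has divergence $q$, then
$y-L_Ky\in V(K)$ has zero normal trace and divergence $q$. Together with the
coercivity \eqref{eq:coercive} below, this shows that all cell unknowns other
than the mean pressure can be eliminated locally. On trilinear hexahedra with
(F2), what remains is $3(k+1)^2$ unknowns per interior facet and one per
cell. The method of \cite{DRW} has the same facet velocities and, in place of
one unknown per cell, $(k+1)^2$ pressure unknowns on every facet.
\end{remark}

\section{Pressure-robust error estimate}
\label{sec:estimate}

The analysis of both families rests on three assumptions, which involve an
integer $r$ with $1\le r\le k$. For $v\in[H^1(\Omega)]^d$ let
\[
  \mathcal{E}_r(v)^2\coloneqq\sumK\inf_{\pi\in[\PP_r(K)]^d}
  \norm{\nabla(v-\pi)}_K^2 .
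\]

\begin{assumption}[Discrete trace inequality]\label{ass:trace}
There is a constant $C_t$, independent of $h$ and $\alpha$, such that
$h_K\norm{\tau}_{\partial K}^2\le C_t\norm{\tau}_K^2$ for all $K$ and all
$\tau\in\Sigma(K)$.
\end{assumption}

\begin{assumption}[Pressure projection]\label{ass:pressure}
There is a linear operator $\Pi_Q:L^2(\Omega)\to Q_h$ such that
\[
  (q-\Pi_Qq,\nabla\cdot v_h)=0\quad\forall\bm v_h\in\bm V_h,\qquad
  \norm{q-\Pi_Qq}_K\le c\inf_{\pi\in\PP_{r-1}(K)}\norm{q-\pi}_K
  \quad\forall K.
\]
\end{assumption}

\begin{assumption}[Fortin operator]\label{ass:fortin}
There is a linear operator $\bm I_h:[H_0^1(\Omega)]^d\to\bm V_h$, with cell
component $I_h$, such that
\[
  (q_h,\nabla\cdot(v-I_hv))=0\quad\forall q_h\in Q_h,\qquad
  \tn{\bm v-\bm I_hv}\le c\big(\mathcal{E}_r(v)+\norm{\nabla\cdot v}\big).
\]
\end{assumption}

Section~\ref{sec:assumptions} shows that the assumptions hold in both cases
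of the following theorem.

\begin{theorem}[Error estimate]\label{th:main}
Let $k\ge1$ and $\alpha>2C_t$, and consider either
\begin{enumerate}
\item[(a)] the enriched element on any shape-regular mesh, with
  $r\coloneqq k$; or
\item[(b)] the Piola-mapped element on a shape-regular mesh of degree $m$,
  with $r$ given by \eqref{eq:r} and $r\ge1$.
\end{enumerate}
Then \eqref{eq:discrete} has a unique solution, $u_h\in X$, and $\bm u_h$
depends on $f$ only through $\mathsf{P}f$. Let $u\in[H^{1+s}(\Omega)]^d$ with
$0\le s\le r$, and set
\[
  \eta\coloneqq\begin{cases}
  h^s\norm{u}_{1+s}&\text{if }s\ge1,\\
  h^s\norm{u}_{1+s}+h\nu^{-1}\norm{\mathsf{P}f}&\text{if }s<1.\end{cases}
\]
Then
\begin{equation}\label{eq:energy}
  \tn{\bm u-\bm u_h}\le c\,\eta,
\end{equation}
and, if $p\in H^s(\Omega)$,
\begin{equation}\label{eq:pressure}
  \norm{p-p_h}\le c\big(h^s\norm{p}_s+\nu\eta\big).
\end{equation}
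Suppose in addition that $s\ge1$ and that, for every $g\in[L^2(\Omega)]^d$,
the solution $(z,q)$ of the Stokes problem with unit viscosity and force $g$
satisfies $\norm{z}_2+\norm{q}_1\le c\norm{g}$. Then
\begin{equation}\label{eq:L2}
  \norm{u-u_h}\le c\,h^{s+1}\norm{u}_{1+s}.
\end{equation}
\end{theorem}

The quantity $\nu^{-1}\mathsf{P}f$ is determined by $u$ alone, so the
velocity estimates are pressure robust for every $s$. Case (b) with $d=2$,
$m=1$ and $s=k$ contains the quadrilateral result of \cite{DRW}.

Two lemmas prepare the proof. The first is needed only for $s<1$, and its
first step is the averaging argument of \cite{Karakashian2003}.

\begin{lemma}[Conforming companion]\label{lem:companion}
For every $\bm v\in\bm V(h)$ with $v\in\Hdiv$ there is an
$Ev\in[H_0^1(\Omega)]^d$ such that $\nabla\cdot Ev=\nabla\cdot v$ and
$\sum_K\norm{v-Ev}_{*,K}^2\le c\tn{\bm v}^2$.
\end{lemma}
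\begin{proof}
Let $v_K$ be the mean of $v$ on $K$. If $K$ and $K'$ share a facet $F$, then
Lemma~\ref{lem:scaling}(ii) gives
\[
  h_K^{d-2}|v_K-v_{K'}|^2\le c\sum_{D\in\{K,K'\}}
  \big(\norm{\nabla v}_D^2+h_D^{-1}\norm{v|_D-\bar v}_F^2\big).
\]
On a boundary facet, $h_K^{d-2}|v_K|^2$ is bounded by the term with $D=K$.
Let $\lambda_a$ be the continuous, mapped $\PP_1$ or $\QQ_1$ nodal function
of the vertex $a$. Set $v_a\coloneqq0$ if $a\in\partial\Omega$, and otherwise
$v_a\coloneqq v_K$ for one cell $K$ containing $a$. Then
$E_0v\coloneqq\sum_av_a\lambda_a\in[H_0^1(\Omega)]^d$, and on $K$
\[
  v-E_0v=v-v_K+\sum_{a\in K}(v_K-v_a)\lambda_a .
\]
Each $v_K-v_a$ is a sum of at most $c$ of the quantities just bounded, along
a chain of cells around $a$. Since $\norm{\lambda_a}_{*,K}^2\le ch_K^{d-2}$,
we obtain $\sum_K\norm{v-E_0v}_{*,K}^2\le c\tn{\bm v}^2$.

Next we correct the fluxes. For an interior facet $F$, define $\beta_F$ on
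each adjacent cell by $\beta_F\circ T_K=b\,(n_F\circ T_K\circ\hat P)$, and
extend it by zero. Here $\hat P$ is an affine projection of $\hat K$ onto
$\hat F$, and $b$ is the product of those barycentric coordinates, or of
those functions $\xi_i$ and $1-\xi_i$, that vanish on one of the other
facets. Then $\beta_F\in[H_0^1(\Omega)]^d$ vanishes on all other facets,
$\int_F\beta_F\cdot n_F\dif s\simeq h_K^{d-1}$, and
$\norm{\beta_F}_{*,K}^2\le ch_K^{d-2}$. Let
$E_1v\coloneqq E_0v+\sum_Fc_F\beta_F$, with $c_F$ chosen so that $v-E_1v$ has
zero flux through $F$. By Lemma~\ref{lem:scaling}(ii),
$|c_F|\le ch_K^{1-d/2}\norm{v-E_0v}_{*,K}$. Hence $E_1v$ satisfies the same
bound as $E_0v$.

The function $g\coloneqq\nabla\cdot(v-E_1v)$ now has zero mean on every cell.
Set $Ev\coloneqq E_1v+\psi_K^{-1}B_{\hat K}(\det(J_K)\,g\circ T_K)$ on $K$.
The added field lies in $[H_0^1(K)]^d$ and has divergence $g$. By
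Lemma~\ref{lem:scaling}(i), its norm $\norm{\cdot}_{*,K}$ is at most
$c\norm{g}_K$.
\end{proof}

For $w\in[H^1(\Omega)]^d$ and $\bm v\in\bm V(h)$, define
\begin{align*}
  A(w,\bm v)&\coloneqq\sumK\big[(\nabla w,\nabla v)_K
    -((\Pi_K\nabla w)n,v-\bar v)_{\partial K}\big],\\
  \rho(w,\bm v)&\coloneqq\sumK((\nabla w-\Pi_K\nabla w)n,v-\bar v)_{\partial K},
\end{align*}
the latter for $w\in[H^2(\Omega)]^d$ only. If $w$ vanishes on
$\partial\Omega$, then $a_h(\bm w,\bm v)=\nu A(w,\bm v)$. Since $\bar v$ is
single-valued and zero on $\partial\Omega$, integration by parts gives
\begin{equation}\label{eq:ibp}
  A(w,\bm v)=-(\Delta w,v)+\rho(w,\bm v)\qquad\forall w\in[H^2(\Omega)]^d .
\end{equation}

\begin{lemma}[Consistency]\label{lem:consistency}
Let Assumption~\ref{ass:trace} hold. For $1\le s\le k$,
\begin{equation}\label{eq:rho}
  |\rho(w,\bm v)|\le ch^s\norm{w}_{1+s}\tn{\bm v}.
\end{equation}
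For $\bm v\in\bm V(h)$ with $v\in\Hdiv$, the residual
$\mathcal{R}(\bm v)\coloneqq a_h(\bm u,\bm v)-(p,\nabla\cdot v)-(f,v)$
satisfies $|\mathcal{R}(\bm v)|\le c\nu\eta\tn{\bm v}$. If
$u\in[H^2(\Omega)]^d$, then $\mathcal{R}(\bm v)=\nu\rho(u,\bm v)$.
\end{lemma}
\begin{proof}
For $\tau\in[\PP_{k-1}(K)]^{d\times d}$ we have
$\nabla w-\Pi_K\nabla w=(\nabla w-\tau)-\Pi_K(\nabla w-\tau)$. By
Lemma~\ref{lem:scaling}(ii) and Assumption~\ref{ass:trace},
\[
  h_K^{1/2}\norm{\nabla w-\Pi_K\nabla w}_{\partial K}
  \le c\big(\norm{\nabla w-\tau}_K+h_K|\nabla w-\tau|_{1,K}\big).
\]
Lemma~\ref{lem:scaling}(iv) now gives \eqref{eq:rho} for integer $s$. The
other values follow by interpolation of the linear functional
$w\mapsto\rho(w,\bm v)$.

If $u\in[H^2(\Omega)]^d$, then $\nabla p=f+\nu\Delta u$ is in $L^2$ and
$(\nabla p,v)=-(p,\nabla\cdot v)$. So \eqref{eq:ibp} gives
$\mathcal{R}(\bm v)=\nu\rho(u,\bm v)$, which settles the case $s\ge1$.

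Let $s<1$, and put $R(w)\coloneqq A(w,\bm v)-(\nabla w,\nabla Ev)$ for
$w\in[H^1(\Omega)]^d$. By Assumption~\ref{ass:trace} and
Lemma~\ref{lem:companion}, $|R(w)|\le c\norm{w}_1\tn{\bm v}$. For
$w\in[H^2(\Omega)]^d$ we have $R(w)=(\Delta w,Ev-v)+\rho(w,\bm v)$, so that
$|R(w)|\le ch\norm{w}_2\tn{\bm v}$. Interpolation gives
$|R(u)|\le ch^s\norm{u}_{1+s}\tn{\bm v}$. Testing \eqref{eq:stokes} with $Ev$
and using $Ev-v\in X$, we find
\[
  \mathcal{R}(\bm v)=\nu R(u)+(\mathsf{P}f,Ev-v).
\]
The last term is at most $ch\norm{\mathsf{P}f}\tn{\bm v}$ in modulus.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{th:main}}]
\emph{Well-posedness.} By Assumption~\ref{ass:trace},
\[
  2|((\Pi_K\nabla v)n,v-\bar v)_{\partial K}|
  \le\tfrac12\norm{\nabla v}_K^2+2C_th_K^{-1}\norm{v-\bar v}_{\partial K}^2 .
\]
Hence, on all of $\bm V(h)$,
\begin{equation}\label{eq:coercive}
  a_h(\bm v,\bm v)\ge\nu\min(\tfrac12,\alpha-2C_t)\tn{\bm v}^2,\qquad
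  |a_h(\bm w,\bm v)|\le c\nu\tn{\bm w}\,\tn{\bm v}.
\end{equation}
If $\bm v_h\in\bm V_h$ and $\nabla\cdot v_h$ is orthogonal to $Q_h$, then
$\norm{\nabla\cdot v_h}^2=(\Pi_Q\nabla\cdot v_h,\nabla\cdot v_h)=0$ by
Assumption~\ref{ass:pressure}. Thus $u_h\in X$, and $I_hv\in X$ whenever $v$
is divergence-free. For $q_h\in Q_h\cap L_0^2(\Omega)$,
Assumption~\ref{ass:fortin} gives
\begin{equation}\label{eq:infsup}
  (q_h,\nabla\cdot I_hB_\Omega q_h)=\norm{q_h}^2 .
\end{equation}
By \eqref{eq:coercive} and \eqref{eq:infsup}, the problem
\eqref{eq:discrete} has a unique solution. Its velocity is determined by the
test functions with $v_h\in X$, for which $(f,v_h)=(\mathsf{P}f,v_h)$. This
step has used only the identities in Assumptions~\ref{ass:pressure}
and~\ref{ass:fortin}, and not the inequalities.

\emph{Velocity.} Lemma~\ref{lem:scaling}(iv) and interpolation of the
cell-wise best approximation operators give, for $0\le s\le r$,
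\begin{equation}\label{eq:approx}
  \mathcal{E}_r(v)\le ch^s\norm{v}_{1+s},\qquad
  \norm{q-\Pi_Qq}\le ch^s\norm{q}_s .
\end{equation}
The error $\bm e\coloneqq\bm u-\bm u_h$ satisfies
\begin{equation}\label{eq:error}
  a_h(\bm e,\bm v_h)-(p-p_h,\nabla\cdot v_h)=\mathcal{R}(\bm v_h)
  \qquad\forall\bm v_h\in\bm V_h .
\end{equation}
Take $\bm v_h=\bm I_hu-\bm u_h$, whose cell component is divergence-free.
Then
$a_h(\bm v_h,\bm v_h)=a_h(\bm I_hu-\bm u,\bm v_h)+\mathcal{R}(\bm v_h)$. By
\eqref{eq:coercive}, Assumption~\ref{ass:fortin}, \eqref{eq:approx} and
Lemma~\ref{lem:consistency}, we get $\tn{\bm v_h}\le c\eta$. The triangle
inequality gives \eqref{eq:energy}.

\emph{Pressure.} Let $q_h$ be $\Pi_Qp-p_h$ minus its mean, and let
$\bm v_h\coloneqq\bm I_hB_\Omega q_h$. Since
$\mathcal{E}_r(v)\le\norm{\nabla v}$, we have $\tn{\bm v_h}\le c\norm{q_h}$.
By \eqref{eq:infsup}, Assumption~\ref{ass:pressure} and \eqref{eq:error},
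\[
  \norm{q_h}^2=(p-p_h,\nabla\cdot v_h)
  =a_h(\bm e,\bm v_h)-\mathcal{R}(\bm v_h)\le c\nu\eta\norm{q_h}.
\]
As $p-p_h$ has zero mean, $\norm{p-p_h}\le\norm{p-\Pi_Qp}+\norm{q_h}$. This
proves \eqref{eq:pressure}.

\emph{Velocity in $L^2$.} Let $(z,q)$ solve the Stokes problem with unit
viscosity and force $e=u-u_h$. Since $e\in X$, \eqref{eq:ibp} gives
\[
  \norm{e}^2=-(\Delta z,e)=\nu^{-1}a_h(\bm z,\bm e)-\rho(z,\bm e).
\]
By \eqref{eq:error} and Lemma~\ref{lem:consistency},
$a_h(\bm e,\bm I_hz)=\nu\rho(u,\bm I_hz)=\nu\rho(u,\bm I_hz-\bm z)$. By the
symmetry of $a_h$, therefore,
\[
  \norm{e}^2=\nu^{-1}a_h(\bm z-\bm I_hz,\bm e)+\rho(u,\bm I_hz-\bm z)
  -\rho(z,\bm e).
\]
Since $r\ge1$, we have $\tn{\bm z-\bm I_hz}\le ch\norm{z}_2$. Each of the
three terms is thus at most $ch\eta\norm{z}_2\le ch\eta\norm{e}$, and
\eqref{eq:L2} follows.
\end{proof}

\section{Proof of assumptions for curved cells}
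\label{sec:assumptions}

\subsection{Polynomials on curved cells}

By Lemma~\ref{lem:scaling}(iii), a cell lies between two balls with radii
comparable to $h_K$. A polynomial $\pi$ of degree at most $k$ therefore
satisfies
\begin{equation}\label{eq:inverse}
  \norm{\pi}_{L^\infty(\tilde B)}+h_K\norm{\nabla\pi}_{L^\infty(\tilde B)}
  \le ch_K^{-d/2}\norm{\pi}_K
\end{equation}
on the larger ball $\tilde B$. For $g\in\PP_{k-1}(K)$, let $Y_Kg$ be the
field whose first component is the primitive of $g$ in $x_1$ that vanishes on
a hyperplane $x_1=\text{const}$ through the centre of $\tilde B$, and whose
other components are zero. By \eqref{eq:inverse},
\begin{equation}\label{eq:Y}
  Y_Kg\in[\PP_k(K)]^d,\qquad\nabla\cdot Y_Kg=g,\qquad
  \norm{Y_Kg}_{*,K}\le c\norm{g}_K .
\end{equation}

\begin{lemma}[Polynomials in the Piola-mapped spaces]\label{lem:reproduce}
Let the mesh have degree $m$, and let $r$ in \eqref{eq:r} satisfy $r\ge1$.
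Then $r\le k$, and the Piola-mapped element satisfies
$[\PP_r(K)]^d\subset V(K)$, $[\PP_r(K)]^d|_F\subset\bar V(F)$ and
$\PP_{r-1}(K)\subset Q(K)$.
\end{lemma}
\begin{proof}
By definition, $m(r+d-1)\le k+\kappa$. Let $\pi\in[\PP_r(K)]^d$. By Cramer's
rule, the $i$th component of $\psi_K\pi$ is the determinant of $J_K$ with its
$i$th column replaced by $\pi\circ T_K$. On the simplex this has total degree
at most $mr+(d-1)(m-1)\le k$. On the square or cube it has degree at most
$m(r+d-1)\le k+1$ in $\xi_i$. In each other variable $\xi_j$ the degree is at
most $m(r+d-1)-1\le k$, because the column $\partial T_K/\partial\xi_j$ is
present. This proves the first inclusion. Since $\kappa\le m(d-1)$, we have
$mr\le k$ and $m(r-1)\le k-1$, which give the remaining claims.
\end{proof}

\subsection{Proof of assumptions}

\begin{proof}[\textbf{Proof of Assumption~\ref{ass:trace}}]
For the first choice in \eqref{eq:Sigma}, use \eqref{eq:inverse} and
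$|\partial K|\le ch_K^{d-1}$. For the second, a field in $V(K)$ satisfies
$v\circ T_K=J_K\hat v/\det J_K$ with $\hat v$ a polynomial. By the chain
rule, $(\det J_K)^3\,\tau\circ T_K$ is a polynomial of bounded degree for
every $\tau\in\Sigma(K)$. The claim follows from the trace inequality for
polynomials on $\hat K$, because $\det J_K\simeq h_K^d$ and
$|\mu|\simeq h_K^{d-1}$.
\end{proof}

\begin{proof}[\textbf{Proof of Assumption~\ref{ass:pressure}}]
For the enriched element, $\nabla\cdot V(K)=Q(K)=\PP_{k-1}(K)$ and we take
the $L^2$-projection. For the Piola-mapped element, let $(\Pi_Qq)\circ T_K$
be the $L^2(\hat K)$-projection of $q\circ T_K$ onto the reference pressure
space. This space contains $\hat\nabla\cdot\psi_Kv_h$, so the identity
follows from \eqref{eq:piola}. The operator is bounded on $L^2(K)$ and
reproduces $Q(K)$, so the inequality follows from Lemma~\ref{lem:reproduce}.
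\end{proof}

\begin{proof}[\textbf{Proof of Assumption~\ref{ass:fortin} for the enriched
element}]
Let $v\in[H_0^1(\Omega)]^d$. Let $\pi_K\in[\PP_k(K)]^d$ minimise
$\norm{\nabla(v-\pi_K)}_K$ and have the same mean as $v$. Put
\[
  \delta_K\coloneqq\norm{\nabla(v-\pi_K)}_K+\norm{\nabla\cdot v}_K,\qquad
  \pi_K^0\coloneqq\pi_K-Y_K\nabla\cdot\pi_K,\qquad
  w_K\coloneqq\pi_K^0+Y_K\Pi_Q\nabla\cdot v .
\]
Then $\pi_K^0\in\Sk$ and $\nabla\cdot w_K=\Pi_Q\nabla\cdot v$. Since
$\norm{\nabla\cdot\pi_K}_K\le c\delta_K$, Lemma~\ref{lem:scaling}(ii) and
\eqref{eq:Y} give
\begin{equation}\label{eq:cell}
  \norm{v-\pi_K^0}_{*,K}+\norm{v-w_K}_{*,K}\le c\delta_K .
\end{equation}

On boundary facets set $\bar v_h\coloneqq0$, which equals $v$ there. For an
interior facet $F$, choose one adjacent cell $K_F$ and set
\[
  \bar v_h|_F\coloneqq\pi_{K_F}^0+c_Fz_F\in\bar V(F),\qquad
  c_F\coloneqq\frac1{|F|}\int_F(v-\pi_{K_F}^0)\cdot n_F\dif s .
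\]
By Lemma~\ref{lem:scaling}(ii) and \eqref{eq:cell},
$|c_F|\le ch_{K_F}^{1-d/2}\delta_{K_F}$. With \eqref{eq:zF} this yields
\begin{equation}\label{eq:facet}
  \int_F(v-\bar v_h)\cdot n_F\dif s=0,\qquad
  \norm{v-\bar v_h}_{*,F}\le c\delta_{K_F}.
\end{equation}

Now define $I_hv|_K\coloneqq w_K+L_K(\bar v_h-w_K)\in V(K)$ and
$\bm I_hv\coloneqq(I_hv,\bar v_h)$. By \eqref{eq:lift},
$I_hv\cdot n=\bar v_h\cdot n$ on $\partial K$, so $\bm I_hv\in\bm V_h$. By
\eqref{eq:facet},
\[
  \int_{\partial K}(\bar v_h-w_K)\cdot n\dif s
  =\int_K(\nabla\cdot v-\Pi_Q\nabla\cdot v)\dif x=0 .
\]
The lifted term is therefore divergence-free, and
$\nabla\cdot I_hv=\Pi_Q\nabla\cdot v$. This is the required identity.
Finally, by \eqref{eq:lift}, \eqref{eq:cell} and \eqref{eq:facet},
\[
  \norm{v-I_hv}_{*,K}\le\norm{v-w_K}_{*,K}
  +c\sum_{F\subset\partial K}\big(\norm{\bar v_h-v}_{*,F}
  +\norm{v-w_K}_{*,F}\big)\le c\sum_{K'}\delta_{K'},
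\]
where $K'$ runs over $K$ and the cells sharing a facet with it. By
Lemma~\ref{lem:scaling}(ii) and \eqref{eq:facet}, the same sum bounds
$h_K^{-1/2}\norm{I_hv-\bar v_h}_{\partial K}$. Squaring and summing over the
cells completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Assumption~\ref{ass:fortin} for the
Piola-mapped element}]
Let $\hat I$ be the canonical Raviart--Thomas interpolant on the square or
cube, or the Brezzi--Douglas--Marini interpolant on the simplex
\cite[Chapter~2]{Boffi2013}. It is a projection onto the reference velocity
space, and it is bounded on $[H^1(\hat K)]^d$. It preserves the moments of
the normal component against the polynomials of degree $k$ on each facet, and
the moments of the divergence against the reference pressure space. Set
$I_hv|_K\coloneqq\psi_K^{-1}\hat I\psi_Kv$. By \eqref{eq:piola},
$I_hv\in\Hdiv$ and the required identity holds. Define $\bar v_h\circ T_K$ as
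the $L^2(\hat F)$-projection of $v\circ T_K$ onto the reference facet space.

By Lemma~\ref{lem:reproduce}, both operators reproduce every
$\pi\in[\PP_r(K)]^d$. Lemma~\ref{lem:scaling}(i) and (ii) then give
\[
  \norm{v-I_hv}_{*,K}+h_K^{-1/2}\norm{v-\bar v_h}_{\partial K}
  \le c\norm{v-\pi}_{*,K}.
\]
If $\pi$ has the same mean as $v$, the right-hand side is at most
$c\norm{\nabla(v-\pi)}_K$. Minimising over $\pi$ and summing over the cells
gives the estimate.
\end{proof}

For the Piola-mapped element, Assumption~\ref{ass:trace} and the two
identities were proved without using $r\ge1$. The discrete problem is
therefore uniquely solvable, and \eqref{eq:coercive} holds, for all $k$ and
$m$.

\section{Examples and lower bounds}
\label{sec:examples}

Throughout this section $\Omega=(0,1)^d$ and $\omega\coloneqq(1/4,3/4)^d$.
Every divergence-free polynomial field agrees on $\omega$ with a
divergence-free field $u\in[C_c^\infty(\Omega)]^d$, obtained by cutting off
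its stream function or vector potential. Such a $u$ solves \eqref{eq:stokes}
with $p=0$ and $f=-\nu\Delta u$.

A mesh $\mathcal{T}_*$ of $[0,1]^d$ generates a \emph{self-similar family} as
follows. Divide $\Omega$ into $M^d$ equal cubes, indexed from zero, and fill
each with a scaled copy of $\mathcal{T}_*$. The copy is reflected in
direction $i$ when the $i$th index of the cube is odd, and the orientation of
the cell maps is restored by a symmetry of $\hat K$. These meshes are
conforming and uniformly shape-regular, they have the same degree as
$\mathcal{T}_*$, and $h\simeq1/M$. For large $M$, at least $cM^d$ of the
unreflected copies lie in $\omega$.

\subsection{The order of the Piola-mapped elements}

\begin{theorem}[Sharpness of the order]\label{th:sharp}
Fix a cell type and $k,m\ge1$, let $r$ be given by \eqref{eq:r}, and put
$r_+\coloneqq\max(r,0)$. There are a self-similar family of degree $m$ and a
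divergence-free $u\in[C_c^\infty(\Omega)]^d$ such that, for small $h$, every
$\bm v_h$ in the Piola-mapped space satisfies
\begin{equation}\label{eq:lower}
  \norm{\nabla_h(u-v_h)}\ge ch^{r_+},\qquad\norm{u-v_h}\ge ch^{r_++1}.
\end{equation}
If $r\le0$ and $\alpha>2C_t$, then $u_h$ does not converge to $u$, even in
the sense of distributions.
\end{theorem}
\begin{proof}
Let $\varphi(t)\coloneqq(t+t^m)/2$. This is a bijection of $[0,1]$ of degree
$m$ with $\varphi'\ge1/2$. Let
$\Phi(\xi)\coloneqq(\xi_1,\varphi(\xi_2),\dots,\varphi(\xi_d))$. We choose
$\mathcal{T}_*$, a cell $K_*$ and a parametrisation $T$ of $K_*$ as follows.
\begin{itemize}
\item For simplices, $\mathcal{T}_*$ is the image under $\Phi$ of a
  triangulation of $[0,1]^d$, $K_*$ is any of its cells, and $T=\Phi$. This
  differs from $T_{K_*}$ by an affine change of variables, under which the
  Piola transform preserves $[\PP_k]^d$.
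\item For quadrilaterals, $\mathcal{T}_*$ has the single cell $K_*$, and
  $T=\Phi$.
\item For hexahedra, $\mathcal{T}_*$ has two cells, separated by the plane
  $x_3=(1+x_2)/3$. With $\chi\coloneqq(1+\varphi(\xi_2))/3$, the lower cell
  $K_*$ has the map $T=(\xi_1,\varphi(\xi_2),\xi_3\chi)$. The upper cell has
  the map $(\xi_1,\varphi(\xi_2),\xi_3+(1-\xi_3)\chi)$.
\end{itemize}
Below, `degree' means total degree for simplices and degree in $\xi_2$
otherwise. In each case $\det DT$ has degree exactly $m(d-1)-\kappa$, and the
first row of $DT$ is $(1,0,\dots,0)$. Thus, for $v\in V(K_*)$, the function
$\det(DT)\,v_1\circ T$ is a polynomial of degree at most $k$.

Let $j\coloneqq r_++1$. If $g$ is a polynomial in $x_2$ of degree exactly
$j$, then $\det(DT)\,g\circ T$ has degree $m(j+d-1)-\kappa$. This exceeds
$k$, because $j\ge r+1$. Consequently $x_2^j$ does not belong to
\[
  W\coloneqq\{v_1;\ v\in V(K_*)\}+\operatorname{span}\{1,x_2,\dots,x_2^{j-1}\}.
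\]
The space $W$ is finite-dimensional and contains the constants. So $x_2^j$
has positive distance from $W$, both in $L^2(K_*)$ and in the $H^1(K_*)$
seminorm.

Choose $u$ equal to $(x_2^j,0,\dots,0)$ on $\omega$. On a cell
$K=a+K_*/M\subset\omega$, the function $u_1$ is $M^{-j}$ times the scaled
copy of $x_2^j$, plus a polynomial in $x_2$ of lower degree. Hence
$\norm{u-v_h}_K^2\ge cM^{-2j-d}$ and
$\norm{\nabla(u-v_h)}_K^2\ge cM^{2-2j-d}$. Summing over $cM^d$ such cells
gives \eqref{eq:lower}.

Let $r\le0$ and $\bm e\coloneqq\bm u-\bm u_h$, so that $\tn{\bm e}\ge c$. By
\eqref{eq:ibp}, $a_h(\bm u,\bm v)=(f,v)+\nu\rho(u,\bm v)$ for all
$\bm v\in\bm V(h)$. Also $a_h(\bm u_h,\bm u_h)=(f,u_h)$ and
$\rho(u,\bm u)=0$. Expanding the square gives
\[
  a_h(\bm e,\bm e)=(f,u-u_h)+2\nu\rho(u,\bm e).
\]
By \eqref{eq:rho}, $|\rho(u,\bm e)|\le ch\norm{u}_2\tn{\bm e}$. With
\eqref{eq:coercive}, it follows that $(f,u-u_h)\ge c\nu$ for small $h$. Since
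$f\in[C_c^\infty(\Omega)]^d$, this excludes convergence in distributions.
\end{proof}

For trilinear hexahedra $r=k-1$. The cells in the proof are then convex
prisms over trapezia, so flat facets do not prevent the loss, and the method
with $k=1$ does not converge on them. For isoparametric cells, $m=k\ge2$, we
have $r\le0$ for every cell type. These are worst-case statements. They do
not conflict with the optimal rates seen when the maps approach affine maps
under refinement.

\subsection{The number of fluxes on a facet}

Let $\mathcal{T}_*$ be any mesh of $[0,1]^d$, let $F_*$ be a facet of a cell
$K_*$, and set
\[
  N_*\coloneqq\dim\{\pi\cdot n|_{F_*};\ \pi\in\Sk\}.
\]
In the self-similar family, let $F$ run over the unreflected copies of $F_*$,
and let $K_F$ be the corresponding copy of $K_*$.

\begin{theorem}[Minimal flux spaces]\label{th:flux}
For each $M$ and each $F$, let $W_F\subset L^2(F)$ be a space with
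$\dim W_F<N_*$. Then there is a divergence-free $u\in[C_c^\infty(\Omega)]^d$
such that, for infinitely many $M$,
\[
  \norm{\nabla_h(u-v)}+h^{-1}\norm{u-v}\ge ch^{k-1}
\]
for all cell-wise $H^1$ fields $v$ with $v|_{K_F}\cdot n\in W_F$ on every
$F$. If $\dim W_F<N_*-d$ for all $F$, the term $h^{-1}\norm{u-v}$ may be
omitted.
\end{theorem}
\begin{proof}
Choose $\pi_1,\dots,\pi_{N_*}\in\Sk$ whose normal components are orthonormal
in $L^2(F_*)$. If $W\subset L^2(F_*)$ has dimension less than $N_*$, then
Bessel's inequality gives
\[
  \sum_i\dist(\pi_i\cdot n,W)^2\ge N_*-\dim W\ge1 .
\]
Fix a basis $\{y_j\}$ of $\Sk$. For $F=a+F_*/M$, the field
$x\mapsto\pi_i(M(x-a))$ lies in $\Sk$. Its coefficients in this basis are at
most $cM^k$, uniformly in $a\in[0,1]^d$. By scaling,
\[
  \sum_j\dist_{L^2(F)}(y_j\cdot n,W_F)^2\ge cM^{-2k-d+1}.
\]
Let $u^j\in[C_c^\infty(\Omega)]^d$ be divergence-free and equal to $y_j$ on
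$\omega$, and let $v^j$ be any fields as in the theorem. If
$K_F\subset\omega$, then by Lemma~\ref{lem:scaling}(ii) the $j$th term above
is at most $cM^{-1}\norm{u^j-v^j}_{*,K_F}^2$. Summing over $cM^d$ facets
gives
\[
  \sum_j\sum_F\norm{u^j-v^j}_{*,K_F}^2\ge cM^{2-2k}.
\]
The $v^j$ were arbitrary and there are finitely many $j$. So one of the $u^j$
has the stated property for infinitely many $M$.

For the last claim, apply this argument to the spaces
$W_F+\{b\cdot n;\ b\in\mathbb{R}^d\}$, after adding to $v^j$ on each $K_F$
the mean of $u^j-v^j$. Lemma~\ref{lem:scaling}(ii) then bounds
$\norm{u^j-v^j}_{*,K_F}$ by the gradient term alone.
\end{proof}

The estimates \eqref{eq:energy} and \eqref{eq:L2} with $s=k$ thus require
$N_*$ normal fluxes on the copies of $F_*$. With (F1), the normal traces of
the enriched element on these facets span at most $N_*+1$ dimensions.

As an example, let $\mathcal{T}_*$ consist of the two trilinear hexahedra
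separated by the warped facet $F_*=\{x_3=(1+x_1x_2)/3\}$. Parametrise $F_*$
by $(x_1,x_2)$, so that $\mu=(-x_2/3,-x_1/3,1)$. Fields in $[\PP_k]^3$
restrict to $[\QQ_k]^3$, and for $z\in[\QQ_k]^3$ the flux density
$z\cdot\mu$ lies in
\[
  Z\coloneqq\QQ_k+x_1\QQ_k+x_2\QQ_k,\qquad\dim Z=(k+2)^2-1 .
\]
Conversely, let $0\le a,b\le k+1$ and $l\coloneqq\min(a,b)$. The polynomial
$G\coloneqq(3x_3-1)^lx_1^{a-l}x_2^{b-l}$ has degree at most $k+1$ and equals
$x_1^ax_2^b$ on $F_*$. The fields $\nabla G\times\nabla x_2$ and
$\nabla x_1\times\nabla G$ lie in $\Sk$. Their flux densities are
$\partial_1(x_1^ax_2^b)$ and $\partial_2(x_1^ax_2^b)$, and these span $Z$.
Hence
\[
  N_*=(k+2)^2-1 ,
\]
and the enriched element with (F2) has exactly this many fluxes on $F_*$.

In \cite[Lemma~1]{DRW}, normal continuity is obtained by requiring the
reference facet pressure space to contain all normal traces. That space has
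dimension $(k+1)^2$, which is less than $N_*-3$ for every $k\ge1$. By
Theorem~\ref{th:flux}, no cell space meeting this requirement has energy
order above $k-1$ on these meshes.

\subsection{Stretched cells}
\label{sec:stretched}

Let $d=2$, and divide $\Omega$ into equal rectangles of width $h$ and height
$\varepsilon\le h$. On a long facet $F$ the constant in the discrete trace
inequality is proportional to $|F|/|K|=1/\varepsilon$, and the penalty is
scaled accordingly. The energy norm then controls
\[
  \tn{\bm v}_\varepsilon^2\coloneqq\sumK\Big(\norm{\nabla v}_K^2
  +\frac1\varepsilon\sum_{F\subset\partial K\text{ horizontal}}
  \norm{v-\bar v}_F^2\Big).
\]

\begin{theorem}[Locking on stretched cells]\label{th:stretched}
There are a divergence-free $u\in[C_c^\infty(\Omega)]^2$ and $c,h_0>0$ such
that, whenever $\varepsilon\le h\le h_0$,
\[
  \tn{\bm u-\bm v}_\varepsilon\ge c\,\frac{h^{k+1}}{h^2+\varepsilon}
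\]
for every $\bm v\in\bm V(h)$ with $v\in X$ and with $\bar v$ of degree at
most $k$ on each horizontal facet.
\end{theorem}
\begin{proof}
Let $I_i\times(0,1)$ be the columns of the mesh. Let $\ell_i$ be the Legendre
polynomial of degree $k+1$ on $I_i$, normalised in $L^2(I_i)$. Let
$\Lambda_i$ be its primitive that vanishes at both ends of $I_i$. Then
$\norm{\Lambda_i}_{I_i}\le h$, and $\Lambda_i$ has zero mean because
$k\ge1$. For a field $w$ define the functions of $x_2$
\[
  \mathsf{A}_i[w]\coloneqq\int_{I_i}w_1\ell_i\dif x_1,\qquad
  \mathsf{B}_i[w]\coloneqq\int_{I_i}w_2\Lambda_i\dif x_1 .
\]
Write $\norm{\mathsf{A}[w]}^2\coloneqq\sum_i\norm{\mathsf{A}_i[w]}_{(0,1)}^2$,
and likewise for $\mathsf{B}$.

Choose $u$ equal to $(0,x_1^k)$ on $\omega$, and let
$\bm w\coloneqq\bm u-\bm v$. Where $I_i\times\{x_2\}\subset\omega$,
integration by parts shows that $|\mathsf{B}_i[u]|$ is a fixed positive
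multiple of $h^{k+3/2}$. So $\norm{\mathsf{B}[u]}\ge ch^{k+1}$ for small $h$.
The Poincar\'e inequality in $x_1$ gives
$\norm{\mathsf{B}[w]}\le h^2\tn{\bm w}_\varepsilon$.

Since $v\in X$, it is orthogonal to the gradient of
$\Lambda_i(x_1)\theta(x_2)$, extended by zero, for every $\theta\in H^1(0,1)$.
This means that $\mathsf{B}_i[v]'=\mathsf{A}_i[v]$ and
$\mathsf{B}_i[v](0)=0$. Therefore
$\norm{\mathsf{B}[v]}\le\norm{\mathsf{A}[v]}$.

On the lower facet $F$ of a cell $K$, $\bar v_1$ is orthogonal to $\ell_i$,
so $|\mathsf{A}_i[v|_K]|\le\norm{v-\bar v}_F$ there. Integrating upwards
through each cell and summing over the cells gives
\[
  \norm{\mathsf{A}[v]}\le c\varepsilon\big(\tn{\bm w}_\varepsilon
  +\norm{\mathsf{A}[\partial_2v]}\big)
  \le c\varepsilon\big(\tn{\bm w}_\varepsilon+h^{k+1}\big).
\]
In the last step we used $\partial_2v=\partial_2u-\partial_2w$ on each cell,
and $\norm{\mathsf{A}[\partial_2u]}\le ch^{k+1}$, which holds because $u$ is
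smooth and $\ell_i$ is orthogonal to $\PP_k$. Altogether,
\[
  h^{k+1}\le c\big(\norm{\mathsf{B}[w]}+\norm{\mathsf{B}[v]}\big)
  \le c(h^2+\varepsilon)\tn{\bm w}_\varepsilon+c\varepsilon h^{k+1}.
\]
For small $h_0$ the last term can be absorbed on the left.
\end{proof}

For $h^2\le\varepsilon\le h$, the lower bound is of the size of $h^k$ times
the aspect ratio. For $\varepsilon\le h^2$ it is of order $h^{k-1}$. The
theorem applies to every cell space, and so to both families with their facet
velocities of degree $k$. In this norm, \eqref{eq:energy} with $s=k$
therefore cannot hold uniformly in the aspect ratio, even on rectangles.

\section{Conclusions}
\label{sec:conclusions}

Exact incompressibility and optimal order are compatible on all shape-regular
curved meshes, whatever the degree of the geometric maps. The Piola-mapped
elements of \cite{DRW} achieve the first but in general not the second, and
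their worst-case order is given by \eqref{eq:r}. Tying the normal velocity in
each cell to the facet velocity restores the optimal order. On trilinear
hexahedra it also makes the global system smaller.

Some questions are not addressed here. Our constants depend on $k$. All
integrals are assumed exact, and for non-polynomial maps the lifted basis
functions involve the operator $B_{\hat K}$, whose approximation we have not
analysed. The results are theoretical, and we report no computations.
Finally, Theorem~\ref{th:stretched} shows that an estimate uniform in the
aspect ratio would need richer facet velocities on the long facets.

\end{document}
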